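\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\diam}{diam}

\title[Exceptional sets via unavoidable sets]{Exceptional sets for rational maps\\via unavoidable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological entropy, Hausdorff dimension, exceptional sets}
\subjclass[2020]{37B40, 37C45, 37D25, 37F10, 37F35}

\begin{document}

\begin{abstract}
Campos and Gelfert proved that, for a rational map, the points of the Julia set whose orbit closure misses a given small set $A$ form a large set, both in topological entropy and in Hausdorff dimension. We give a short proof of both theorems. The union of $A$ and its exceptional set meets every orbit closure, and a count of inverse branches shows that any set with this property is large.
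\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a rational map of degree $d\ge2$ with Julia set $J$. The \emph{exceptional set} of an arbitrary subset $A\subset J$ is
\[
 E^+_{f|J}(A):=\big\{x\in J\colon \overline{\{f^k(x)\colon k\ge0\}}\cap A=\emptyset\big\}.
\]
This note gives a new proof of the two main results of Campos and Gelfert~\cite{CG1}. As in their paper, $J$ may contain critical or parabolic points.

The first result concerns Bowen's entropy $h(f|_J,Y)$ of a set $Y\subset J$, recalled in Section~\ref{sec:ent}.

\begin{theorem}[\cite{CG1}]\label{thm:ent}
If $A\subset J$ and $h(f|_J,A)<h(f|_J)=\log d$, then
\[
 h\big(f|_J,E^+_{f|J}(A)\big)=\log d.
\]
\end{theorem}

For the second, put $\dimH\mu:=\inf\{\dimH Y\colon\mu(Y)=1\}$. The \emph{dynamical dimension} $\DD(f|_J)$ is the supremum of $\dimH\mu$ over the ergodic invariant probability measures $\mu$ on $J$ of positive entropy.

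\begin{theorem}[\cite{CG1}]\label{thm:dim}
If $A\subset J$ and $\dimH A<\DD(f|_J)$, then
\[
 \dimH E^+_{f|J}(A)\ge\DD(f|_J).
\]
\end{theorem}

Since $E^+_{f|J}(A)\subset J$, this has the following consequence.

\begin{cor}[\cite{CG1}]
If $\dimH A<\DD(f|_J)=\dimH J$, then $E^+_{f|J}(A)$ has the same Hausdorff dimension as $J$.
\end{cor}

We turn to earlier work. Non-dense orbits of expanding maps were studied by Urba\'nski~\cite{U}, and Abercrombie and Nair~\cite{AN} treated certain finite sets $A$ for expanding rational maps. Dolgopyat~\cite{D} allowed any set $A$ of less than full entropy in a subshift of finite type, by constructing a measure on the exceptional set and applying the mass distribution principle. The proof in~\cite{CG1} transfers his theorem to $J$. It uses Katok's approximation of ergodic measures by repellers, a two-sided comparison of entropy and dimension on those repellers, the dimension formulas of Bowen and Ma\~n\'e, and the equality of dynamical and hyperbolic dimension. The later papers~\cite{CG2,QW}, on other classes of systems, also approximate by hyperbolic subsystems. None of these results is used below.

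Our proof does not estimate the exceptional set directly. Call $B\subset J$ \emph{unavoidable} if it meets the closure of every forward orbit in $J$. The starting point is that
\begin{equation}\label{eq:union}
 A\cup E^+_{f|J}(A)\quad\text{is unavoidable for every }A\subset J.
\end{equation}
Indeed, if the orbit closure of $x$ misses $A$, then $x$ itself lies in $E^+_{f|J}(A)$. A union of two small sets is small, so both theorems reduce to the following statement.

\begin{theorem}\label{thm:un}
Every unavoidable set $B\subset J$ satisfies
\[
 h(f|_J,B)\ge\log d\qquad\text{and}\qquad\dimH B\ge\DD(f|_J).
\]
\end{theorem}

In symbolic terms, we now only need \emph{one} sequence that avoids a sparse list of words, rather than a large set of such sequences. Section~\ref{sec:horse} uses this to show that a small unavoidable set leaves room for only a few inverse branches of $f^n$ mapping a disc into itself. Section~\ref{sec:branch} shows that the images of such branches cover a set of positive measure infinitely often. In Section~\ref{sec:proof} the Borel--Cantelli lemma, and its analogue for Hausdorff measure, finish the proof.

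I have not found the reduction~\eqref{eq:union} in the literature on exceptional sets. The tools combined with it are known, and are proved here in the form needed. Lemma~\ref{lem:words} is Miller's criterion~\cite[Proposition 2.1]{Mi}, and its proof is the counting argument of Golod and Shafarevich~\cite{GS} (see also~\cite{BG} and~\cite[Appendix]{S}). Section~\ref{sec:branch} is the usual construction of inverse branches in Pesin theory (see~\cite{Le} and~\cite[Chapter 11]{PU}), followed by Katok's idea of using returns to a small ball~\cite{K}. Obtaining many branches from a covering estimate, without a formula for the dimension of a measure, is close to an argument of Rempe~\cite{Re}.

\section{Dimension and entropy of an unavoidable set}\label{sec:horse}

Distances $\rho(x,y)$, balls $B(x,r)$ and derivatives $|f'|$ refer to the spherical metric of curvature $1$.

\subsection{Hausdorff dimension}

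The number $\dimH Y$ is the infimum of those $s>0$ for which $Y$ has countable covers $(U_i)$ with $\sum_i(\diam U_i)^s$ arbitrarily small. It is monotone, and we use two further properties.
\begin{itemize}
\item[(H1)] $\dimH\bigcup_{j\ge1}Y_j=\sup_j\dimH Y_j$.
\item[(H2)] $\dimH f(Y)\le\dimH Y$, because $f$ is Lipschitz.
\end{itemize}

\subsection{Topological entropy}\label{sec:ent}

Let $\cA$ be a finite open cover of $J$. For $U\subset J$, let $n_\cA(U)$ be the least $k\ge0$ such that $f^k(U)$ lies in no member of $\cA$, or $\infty$ if there is no such $k$. For $Y\subset J$, let $h_\cA(Y)$ be the infimum of those $s>0$ for which $Y$ has countable covers $(U_i)$ with $\sum_ie^{-s\,n_\cA(U_i)}$ arbitrarily small. Then $h(f|_J,Y):=\sup_\cA h_\cA(Y)$. It is monotone, and by~\cite[Proposition~2]{B} it has the following properties.
\begin{itemize}
\item[(E1)] $h(f|_J,\bigcup_{j\ge1}Y_j)=\sup_jh(f|_J,Y_j)$.
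\item[(E2)] $h(f|_J,f(Y))=h(f|_J,Y)$.
\end{itemize}

\subsection{Horseshoes}

We begin with words. The length of a word $w$ is written $|w|$, and a \emph{factor} is a block of consecutive letters.

\begin{lemma}\label{lem:words}
Let $\cW$ be a set of finite words on $m$ letters such that every one-sided infinite sequence has a factor in $\cW$. Then for every $t>0$,
\[
 \sum_{w\in\cW}t^{|w|}\ge\min\{1,mt-1\}.
\]
\end{lemma}

\begin{proof}
This is clear if $\cW$ contains the empty word, so assume it does not. Call a word \emph{free} if it has no factor in $\cW$. The empty word is free, and by K\"onig's lemma only finitely many words are free. So $S:=\sum_{u\text{ free}}t^{|u|}$ is positive and finite.

Let $a$ be a letter and $u$ a free word. Either $au$ is free, or it begins with some $w\in\cW$. In the second case $au=wv$, where $v$ is a suffix of $u$ and hence free. Summing $t^{|au|}$ over all $a$ and $u$ gives
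\[
 mt\,S\le S+S\sum_{w\in\cW}t^{|w|}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:horse}
Let $n\ge1$ and $L>1$. Let $K_1,\dots,K_m\subset J$ be disjoint nonempty compact sets with union $K$, such that $f^n(K_i)\supset K$ for every $i$ and $|(f^n)'|<L$ on $K$. Then every unavoidable set $B$ satisfies
\[
 m\le e^{n\,h(f|_J,B)}\qquad\text{and}\qquad m\le L^{\dimH B}.
\]
\end{prop}

\begin{proof}
We may assume $m\ge2$. Put $F:=f^n$ and $\Lambda:=\bigcap_{k\ge0}F^{-k}(K)$. Each $x\in\Lambda$ has an \emph{itinerary} $(\omega_k)_{k\ge0}$, given by $F^k(x)\in K_{\omega_k}$, which depends continuously on $x$. Since $F(K_i)\supset K$, compactness shows that every sequence on $m$ letters is an itinerary.

Put $Y:=f(B)\cup\dots\cup f^n(B)$. By (E1), (E2), (H1) and (H2), it suffices to prove the two inequalities with $Y$ in place of $B$. The set $Y$ meets the closure $Z$ of the $F$-orbit of any $x\in\Lambda$. Indeed, the closed set $\bigcup_{j=0}^{n-1}f^j(Z)$ contains the $f$-orbit of $x$. So $f^j(z)\in B$ for some $z\in Z$ and $0\le j<n$, and then $F(z)\in Z\cap Y$.

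For a set $U$, let $\ell(U)$ be the least $k\ge0$ such that two points of $U\cap\Lambda$ have different symbols $\omega_k$, or $\infty$ if there is no such $k$.

\smallskip\noindent\textbf{Step 1:}
\emph{If $1/m<t<1$, then every countable cover $(U_i)$ of $Y$ satisfies}
\begin{equation}\label{eq:cover}
 \sum_it^{\ell(U_i)}\ge\min\{1,mt-1\}>0.
\end{equation}
Discard the sets that miss $\Lambda$, and choose finite integers $0\le k_i\le\ell(U_i)$. The itineraries of all points of $U_i\cap\Lambda$ begin with the same word $w_i$ of length $k_i$. The $F$-orbit of any $x\in\Lambda$ comes arbitrarily close to a point of $Y\cap\Lambda$, and that point lies in some $U_i$. By continuity, $w_i$ is a factor of the itinerary of $x$. Lemma~\ref{lem:words} therefore gives $\sum_it^{k_i}\ge\min\{1,mt-1\}$. To obtain~\eqref{eq:cover}, take $k_i=\ell(U_i)$ when this is finite, and take the other $k_i$ so large that their total contribution is arbitrarily small.

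\smallskip\noindent\textbf{Step 2:}
\emph{Comparison of $\ell(U)$ with the size of $U$.}
Choose $\delta>0$ smaller than the distance between any two of the $K_i$, and such that $|F'|<L$ within distance $\delta$ of $K$. Let $\cA$ be a finite open cover of $J$ by sets of diameter less than $\delta$.

If $\ell=\ell(U)$ is finite, there are $x,y\in U\cap\Lambda$ with $\rho(F^\ell(x),F^\ell(y))>\delta$. Hence $n_\cA(U)\le n\ell$. Also $\rho(x,y)>\delta L^{-\ell}$, since otherwise induction would give $\rho(F^k(x),F^k(y))\le\delta L^{k-\ell}$ for $0\le k\le\ell$. So for every $s>0$,
\[
 e^{-s\,n_\cA(U)}\ge(e^{-sn})^{\ell(U)}\qquad\text{and}\qquad
 (\diam U)^s\ge\delta^s(L^{-s})^{\ell(U)}.
\]
Both inequalities hold trivially when $\ell(U)=\infty$.

If $e^{sn}<m$, then~\eqref{eq:cover} with $t=e^{-sn}$ shows that $h(f|_J,Y)\ge s$. If $L^s<m$, then~\eqref{eq:cover} with $t=L^{-s}$ shows that $\dimH Y\ge s$. This proves the proposition.
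\end{proof}

\section{Inverse branches for nonuniformly expanding maps}\label{sec:branch}

A \emph{branch of $f^{-n}$} on a disc is a holomorphic map $g$ with $f^n\circ g=\mathrm{id}$. If the disc is closed, $g$ is required to be holomorphic on a neighborhood of it. We first record a uniform version of the inverse function theorem.

\begin{lemma}\label{lem:ift}
For every $\theta>0$ there is $c>0$ with the following property. If $a:=|f'(y)|>0$, then there is a branch $g$ of $f^{-1}$ on $B(f(y),ca^2)$ with $g(f(y))=y$ and $\big|\log|g'|+\log a\big|\le\theta$.
\end{lemma}

\begin{proof}
Compose $f$ on both sides with rotations so that $y=f(y)=0$. The maps obtained in this way lie in a compact family. So on a fixed disc about $0$ they have no poles, and their first two Euclidean derivatives are bounded by a constant $M$.

Let $\tau>0$ be small, independently of $y$. On $\Delta:=\{|z|\le\tau a\}$ the Euclidean derivative differs from its value at $0$ by at most $M\tau a\le a/2$. Hence $|f(z)-f(w)|\ge\frac a2|z-w|$ on $\Delta$. Thus $f$ is injective on $\Delta$, and $f(\Delta)$ contains $\{|z|<\tau a^2/2\}$, which contains $B(0,\tau a^2/2)$. Finally, the ratio of the spherical derivative on $\Delta$ to $a$ tends to $1$ as $\tau\to0$, uniformly in $y$. So $c=\tau/2$ works for small $\tau$.
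\end{proof}

Let $\mu$ be an ergodic invariant probability measure on $J$ with $\chi:=\int\log|f'|\,d\mu>0$, and let $0<\epsilon<\chi$. For a closed disc $D$, let $\cG_n$ be the set of branches $g$ of $f^{-n}$ on $D$ such that
\begin{equation}\label{eq:good}
 g(D)\subset D\qquad\text{and}\qquad
 e^{-n(\chi+\epsilon)}<|g'|<e^{-n(\chi-\epsilon)}\ \text{ on }D.
\end{equation}
Consider the Borel set
\[
 P:=J\cap\bigcap_{N\ge1}\bigcup_{n\ge N}\bigcup_{g\in\cG_n}g(D).
\]

\begin{prop}\label{prop:branch}
There is a closed disc $D$, centered in $J$ and of diameter at most~$1$, for which $\mu(P)>0$.
\end{prop}

\begin{proof}
We work in the natural extension. This is the space of two-sided orbits $(x_k)_{k\in\mathbb Z}$ in $J$, with the ergodic shift-invariant measure $\hat\mu$ under which $x_0$ has law $\mu$. Put $\theta:=\epsilon/6$ and $a_k:=|(f^k)'(x_{-k})|$. The function $\log|f'|$ is integrable, since it is bounded above and $\chi>0$. By Birkhoff's theorem, $\frac1k\log a_k\to\chi$ almost everywhere. So for some $C>0$ the set $Q$ of orbits with
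\begin{equation}\label{eq:birk}
 |\log a_k-k\chi|\le C+k\theta\qquad\text{for all }k\ge0
\end{equation}
has positive measure. On $Q$ we have
\begin{equation}\label{eq:slow}
 |f'(x_{-k-1})|=a_{k+1}/a_k\ge e^{-2C-2k\theta}.
\end{equation}

\smallskip\noindent\textbf{Step 1:}
\emph{Pulling back.}
Take $c$ from Lemma~\ref{lem:ift} and put $r:=\min\{1,ce^{-5C}\}$. We claim that for every orbit in $Q$ and every $k\ge0$ there is a branch $g_k$ of $f^{-k}$ on $B(x_0,r)$ with
\begin{equation}\label{eq:dist}
 g_k(x_0)=x_{-k}\qquad\text{and}\qquad\big|\log|g_k'|+\log a_k\big|\le k\theta.
\end{equation}
Start with $g_0=\mathrm{id}$. Given $g_k$, the bounds~\eqref{eq:birk}, \eqref{eq:dist} and $\chi>6\theta$ give $|g_k'|\le e^{C-4k\theta}$. So the image of $g_k$ lies in the ball about $x_{-k}$ of radius
\[
 re^{C-4k\theta}\le ce^{-4C-4k\theta}\le c\,|f'(x_{-k-1})|^2,
\]
by~\eqref{eq:slow}. Following $g_k$ by the branch of Lemma~\ref{lem:ift} for $y=x_{-k-1}$ gives $g_{k+1}$, which proves the claim.

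By~\eqref{eq:birk} and~\eqref{eq:dist}, $\big|\log|g_n'|+n\chi\big|\le C+2n\theta$. Hence $g_n$ satisfies the derivative bounds in~\eqref{eq:good} for all large $n$, uniformly over $Q$.

\smallskip\noindent\textbf{Step 2:}
\emph{Returning.}
Choose $p\in J$ so that the set $Q'$ of orbits in $Q$ with $x_0\in B(p,r/4)$ has positive measure. Let $D:=\overline{B(p,r/2)}$. By Poincar\'e recurrence, for almost every orbit in $Q'$ the shifted orbit $(x_{k+n})_k$ lies in $Q'$ for infinitely many $n\ge1$.

For such $n$, Step 1 applied to the shifted orbit gives a branch $g$ of $f^{-n}$ on $B(x_n,r)\supset D$ with $g(x_n)=x_0$. As $x_n\in D$, we have $x_0\in g(D)$. If $n$ is large, then $g$ satisfies the derivative bounds in~\eqref{eq:good}, and $|g'|<1/4$. So $g(D)\subset B(x_0,r/4)\subset D$, and $g\in\cG_n$. Thus $x_0\in P$ for almost every orbit in $Q'$, and $\mu(P)\ge\hat\mu(Q')>0$.
\end{proof}

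\section{Proof of the main results}\label{sec:proof}

We use two classical facts.
\begin{itemize}
\item[(R)] \emph{Ruelle's inequality}~\cite{Ru}. Every ergodic invariant probability measure $\mu$ satisfies $h_\mu(f)\le2\max\{0,\int\log|f'|\,d\mu\}$. In particular, positive entropy implies $\chi>0$.
\item[(M)] \emph{The measure of maximal entropy}~\cite{FLM,Ly}. There is an ergodic invariant probability measure $\mu$ on $J$ with $h_\mu(f)=h(f|_J)=\log d$, such that $\mu(f(Y))=d\,\mu(Y)$ for every Borel set $Y$ on which $f$ is injective.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
Let $\mu$ be an ergodic measure on $J$ of positive entropy. By (R) we have $\chi>0$. Fix $0<\epsilon<\chi$ and take $D$, $\cG_n$ and $P$ from Proposition~\ref{prop:branch}.

Distinct members of $\cG_n$ have disjoint images. Indeed, if $g(z)=\tilde g(\tilde z)$, then applying $f^n$ gives $z=\tilde z$. Since $f^n$ is injective near $g(z)$, the two branches agree near $z$, and hence on $D$.

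The sets $g(D\cap J)$, $g\in\cG_n$, are therefore disjoint nonempty compact subsets of $D\cap J$, and $f^n$ maps each of them onto $D\cap J$. Proposition~\ref{prop:horse} with $L=e^{n(\chi+\epsilon)}$ gives, for every $n\ge1$,
\begin{equation}\label{eq:count}
 \#\cG_n\le e^{n\,h(f|_J,B)}\qquad\text{and}\qquad
 \#\cG_n\le e^{n(\chi+\epsilon)\dimH B}.
\end{equation}

\smallskip\noindent\textbf{Entropy.}
Let $\mu$ be the measure in (M). For $g\in\cG_n$ the map $f^n$ is injective on $g(D)$, so $\mu(g(D))\le d^{-n}$. If $h(f|_J,B)<\log d$, then~\eqref{eq:count} gives
\[
 \sum_n\sum_{g\in\cG_n}\mu(g(D))\le\sum_ne^{n\,h(f|_J,B)}d^{-n}<\infty.
\]
The Borel--Cantelli lemma then yields $\mu(P)=0$, a contradiction.

\smallskip\noindent\textbf{Dimension.}
Let $\mu$ again be any ergodic measure on $J$ of positive entropy, and let $s>\frac{\chi+\epsilon}{\chi-\epsilon}\dimH B$. By~\eqref{eq:good} and~\eqref{eq:count},
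\[
 \sum_n\sum_{g\in\cG_n}(\diam g(D))^s
 \le\sum_ne^{n(\chi+\epsilon)\dimH B}\,e^{-ns(\chi-\epsilon)}<\infty.
\]
The sets occurring in any tail of this series cover $P$, so $\dimH P\le s$. The Borel set $\bigcup_{j\ge0}f^j(P)$ is forward invariant and has positive measure, so it has full measure by ergodicity. By (H1) and (H2), its dimension is at most $s$. Hence
\[
 \dimH\mu\le\frac{\chi+\epsilon}{\chi-\epsilon}\,\dimH B.
\]
Let $\epsilon\to0$ and take the supremum over $\mu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ent} and~\ref{thm:dim}]
Write $E:=E^+_{f|J}(A)$. By~\eqref{eq:union}, Theorem~\ref{thm:un} applies to $A\cup E$. With (E1) and (H1) it gives
\begin{gather*}
 \max\{h(f|_J,A),\,h(f|_J,E)\}\ge\log d,\\
 \max\{\dimH A,\,\dimH E\}\ge\DD(f|_J).
\end{gather*}
If $h(f|_J,A)<\log d$, the first line forces $h(f|_J,E)\ge\log d$, and equality holds because $E\subset J$. If $\dimH A<\DD(f|_J)$, the second line forces $\dimH E\ge\DD(f|_J)$.
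\end{proof}

\end{document}
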